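\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{rmq}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dx}{\partial_x}

\title{A short construction of multi-traveling waves\\ in capillary fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Audiard's theorem on the existence of multi-solitons
and kink-multi-solitons for the one-dimensional Euler-Korteweg system. No
approximate solution is constructed, and linear stability is used for one wave
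at a time. The proof interpolates between two a priori bounds: an energy
estimate with a local smoothing correction, which gains one derivative, and a
linear estimate, which loses derivatives but gains a small factor. The
convergence is exponential in every Sobolev norm.
\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{The Euler-Korteweg model}
The density $\rho>0$ and the velocity $v$ of an inviscid capillary fluid on the
line obey
\begin{equation}\label{EK}
\left\{
\begin{array}{l}
\partial_t\rho+\dx(\rho v)=0,\\[1mm]
\partial_tv+\dx\Phi=0,\qquad
\Phi=\frac12v^2+g(\rho)-K(\rho)\rho_{xx}-\frac12K'(\rho)\rho_x^2,
\end{array}\right.
\end{equation}
where $g$ and $K$ are smooth on $(0,\infty)$ and $K>0$. With $V=(\rho,v)$ we
write this system as
\[
\partial_tV=\cN(V):=J\dx\delta H[V],\qquad
J=\begin{pmatrix}0&-1\\-1&0\end{pmatrix},\qquad
\delta H[V]=\begin{pmatrix}\Phi\\ \rho v\end{pmatrix}.
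\]
Here $\delta H$ is the variational derivative of the energy
$H=\int\frac12(\rho v^2+K\rho_x^2)+G(\rho)$, with $G'=g$. The system is
quasilinear, and its Cauchy theory \cite{BDD06,BDD07} is local in time and
requires more regularity than $H$ controls. It has two kinds of traveling
waves, kinks and solitons \cite{BDDJ}. We are interested in solutions that
split into several such waves as $t\to+\infty$.

\paragraph{Multi-traveling waves in the literature}
For semilinear equations the standard method is due to Merle \cite{Merle},
Martel \cite{Martel} and Martel-Merle \cite{MM}. One solves the equation
backwards from a time $T$, with the sum $S$ of the waves as final data, proves
bounds independent of $T$, and lets $T\to\infty$. For Schr\"odinger
configurations containing kinks, see Le Coz-Tsai \cite{LT}.

In a quasilinear problem these bounds are needed in a Sobolev norm of high
order. The usual energy estimate in such a norm allows exponential growth, at a
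rate that may exceed the rate at which the interaction of the waves decays.
For water waves, Ming, Rousset and Tzvetkov \cite{MRT} overcame this by
replacing $S$ with an approximate solution whose error decays at an arbitrarily
large rate. Audiard \cite{Aud} followed this route for \eqref{EK}. He studies a
localized energy for the linearization about perturbations of $S$, deduces
bounds on the linearized flow in every Sobolev space, runs a Newton scheme, and
then corrects the resulting approximate solution by a nonlinear energy estimate.
We know of no other proof of his theorem. The proof below needs neither the
localized energy, nor the linearized flow about $S$, nor the Newton scheme.

\paragraph{The traveling waves}
The framework is that of \cite{Aud}. A traveling wave is a nonconstant smooth
solution $V^c(x-ct)$ of \eqref{EK} whose profile takes values in a compact
subset of $(0,\infty)\times\R$ and has exponentially decaying derivatives. Its
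limits at $\pm\infty$ are denoted $V_\pm=(\rho_\pm,v_\pm)$.
\begin{itemize}
\item For a \emph{kink}, $V_-\neq V_+$ and $\rho^c$ is monotone.
\item For a \emph{soliton}, $V_-=V_+$ and $\rho^c$ changes monotonicity exactly
once. The soliton lies on a smooth branch $c\mapsto V^c$ with fixed endstate.
It is called \emph{stable} if
\begin{equation}\label{stab}
d:=-\frac{d}{dc}\int_\R(\rho^c-\rho_+)(v^c-v_+)\,dx>0 .
\end{equation}
\end{itemize}
A few elementary consequences of the profile equation are collected in the
appendix.

\paragraph{Main result}
Fix $n\geq2$ traveling waves with speeds $c_1<\dots<c_n$. The first one is a
kink or a stable soliton, and $V_+$ denotes its limit at $+\infty$. The others
are stable solitons with endstate $V_+$. Given $A_2,\dots,A_n\geq A$, set
\[
x_j(t)=c_jt+\sum_{i=2}^jA_i,\qquad V_j(t,x)=V^{c_j}(x-x_j(t)),\qquad
S=V_1+\sum_{j=2}^n(V_j-V_+).
\]
Let $c_0=\min_j(c_{j+1}-c_j)$ and $\cH^k=H^{k+1}(\R)\times H^k(\R)$.

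\begin{theo}\label{main}
There are positive constants $A_0$, $\nu$ and $(C_k)_{k\in\N}$ with the
following property. If $A_2,\dots,A_n\geq A\geq A_0$, then \eqref{EK} has a
solution $V$ on $\R^+\times\R$ such that, for every $k\in\N$,
$V-S\in C(\R^+,\cH^k)$ and
\[
\forall\,t\geq0,\qquad\|V(t)-S(t)\|_{\cH^k}\leq C_k\,e^{-\nu(A+c_0t)} .
\]
\end{theo}

\begin{rmq}
Theorem 1.1 of \cite{Aud} asserts the convergence in $\cH^k$ for even $k\geq6$,
and is thus contained in Theorem \ref{main}. Here one threshold $A_0$ and one
solution serve for all $k$. Configurations that satisfy the assumptions are
exhibited in the appendix of \cite{Aud}.
\end{rmq}

\paragraph{Scheme of proof}
Let $V$ be the solution with $V(T)=S(T)$, let $U=V-S$, and let
$\omega(t)=e^{-\nu(A+c_0t)}$. We prove the two implications
\begin{align}
\|U\|_{\cH^3}\leq\omega&\quad\Longrightarrow\quad
\|U\|_{\cH^4}\leq C\omega,\label{I1}\\
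\|U\|_{\cH^3}\leq\omega&\quad\Longrightarrow\quad
\|U\|_{\cH^0}\leq C\omega/A .\label{I2}
\end{align}
Interpolation then gives $\|U\|_{\cH^3}\leq CA^{-1/4}\omega$, which closes a
continuity argument.

The reason for \eqref{I1} is that the terms causing exponential growth in the
energy estimate are concentrated near the waves, and high frequencies cross
this region quickly. These terms can therefore be absorbed by adding to the
energy a weighted momentum of lower order. Thanks to \eqref{I1}, we can afford
a loss of derivatives in \eqref{I2}. So we cut $U$ into $n$ pieces, view each
piece as a solution of the equation linearized about a single wave, and treat
everything else as a source term.

The individual tools are known. The density weight in our energy is the gauge
of \cite{BDD06,BDD07}, and a term that compensates for the pressure is used in
\cite{AH}. The monotone weight comes from the local smoothing estimates of Kato
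\cite{Kato} and Doi \cite{Doi}; see \cite{Aud12} for local smoothing in the
Euler-Korteweg system. Induction on the regularity with corrected energies is
used for semilinear multi-solitons in \cite{Martel,CF}. Energies with a virial
correction appear in blow-up constructions, for instance \cite{RS,GJZ}. The
linear analysis of one wave follows \cite{GSS,BDDJ} and \cite[Section 4.1]{Aud},
and we prove it again in full. What we add is the observation that these tools
yield \eqref{I1} and \eqref{I2}, and that nothing more is needed. Apart from
textbook facts, the only result we quote is the local Cauchy theory.

\paragraph{Plan of the article}
Section \ref{secnot} fixes the notation and estimates the interaction of the
waves. We prove \eqref{I1}, at every level of regularity, in Section
\ref{secen}, and \eqref{I2} in Section \ref{seclin}. Section \ref{secproof}
concludes the proof.

\section{Notation and preliminaries}\label{secnot}

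\paragraph{Norms and constants}
For $U=(r,u)$ we set
\[
\|U\|_k^2=\|U\|_{\cH^k}^2=\sum_{a\leq k+1}\|\dx^ar\|_{L^2}^2
+\sum_{a\leq k}\|\dx^au\|_{L^2}^2,
\]
and $\langle\cdot,\cdot\rangle$ is the scalar product of $L^2$. We use the
embedding $H^1\subset L^\infty$ and the inequality
\begin{equation}\label{interp}
\|U\|_3\leq C\|U\|_0^{1/4}\|U\|_4^{3/4}.
\end{equation}
Constants may depend on $g$, $K$, the profiles and the order of
differentiation. They never depend on $A$, on the $A_j$, or on the time
interval. We always assume $A\geq1$.

\paragraph{The Cauchy problem}
We use the following result of Benzoni-Gavage, Danchin and Descombes
\cite{BDD07}; see also \cite{BDD06} and the summary in the introduction of
\cite{AH}. Their continuation criterion is sharper than the one stated here.

\begin{theo}\label{cauchy}
Let $\underline V$ be a traveling wave solution of \eqref{EK}, $k\geq2$,
$T\in\R$, and let $V_0\in\underline V(T)+\cH^k$ have density bounded away from
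$0$. Then \eqref{EK} has a unique maximal solution, defined on an open interval
$I\ni T$, such that $V(T)=V_0$ and
$V-\underline V\in C(I,\cH^k)\cap C^1(I,\cH^{k-2})$. It extends beyond a finite
time $t_*$ provided that, between $T$ and $t_*$, $\rho$ stays in a compact
subset of $(0,\infty)$ and $\rho_x$, $\rho_{xx}$, $v_x$ stay bounded.
\end{theo}

The statement for $t<T$ follows from the one for $t>T$ by the symmetry
$(t,x)\mapsto(-t,-x)$. The criterion does not involve $k$, so for data that
belong to all the spaces $\underline V(T)+\cH^k$ the interval $I$ does not
depend on $k$. We take $\underline V=V_1$. We call $V=S+U$ a \emph{smooth
solution} on an interval if it solves \eqref{EK} and $U$ is $C^1$ in time with
values in every $\cH^k$.

\paragraph{Interaction of the waves}
By Lemma \ref{profile} there is $\kappa>0$ such that, for each profile with its
own limits $V_\pm$ and each $a\in\N$,
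\begin{equation}\label{decay}
|\dx^a(V^{c_j}-V_\pm)(x)|\leq C_ae^{-\kappa|x|}\quad\text{for }\pm x\geq0 .
\end{equation}
We set $\nu=\kappa/4$ and $\omega(t)=e^{-\nu(A+c_0t)}$. For $t\geq0$,
\begin{equation}\label{omega}
\omega(t)\leq\min(1,C/A),\qquad
\int_t^\infty(1+s-t)\,\omega(s)\,ds=C\omega(t).
\end{equation}

Fix a smooth function $\chi$ equal to $0$ on $(-\infty,\frac13]$ and to $1$ on
$[\frac23,\infty)$. Define
\[
\psi_1=1,\qquad
\psi_j=\chi\Big(\frac{x-x_{j-1}}{x_j-x_{j-1}}\Big)\ \ (2\leq j\leq n),\qquad
\psi_{n+1}=0,\qquad\chi_j=\psi_j-\psi_{j+1}.
\]
Since $x_j-x_{j-1}\geq A+c_0t$, we have for $t\geq0$ and $a\in\N$
\begin{equation}\label{chi}
\sum_{j=1}^n\chi_j=1,\qquad
|\dx^a\partial_t\chi_j|+|\dx^{a+1}\chi_j|\leq C_a/A .
\end{equation}
The function $\chi_j(t)$ is supported in
$I_j(t)=[\frac23x_{j-1}+\frac13x_j,\ \frac13x_j+\frac23x_{j+1}]$, with the
convention $x_0=-\infty$, $x_{n+1}=+\infty$. These intervals cover $\R$.

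On $I_j$ we have $|x-x_i|\geq(A+c_0t)/3$ for $i\neq j$, and $x>x_1$ if
$j\geq2$. Moreover $S-V_j=\sum_{i\neq j}(V_i-V_+)$. So \eqref{decay} gives
\begin{equation}\label{close}
\|S-V_j\|_{H^k(I_j)}+\|\partial_t(S-V_j)\|_{H^k(I_j)}
\leq C_ke^{-\kappa(A+c_0t)/3}\leq C_k\,\omega/A .
\end{equation}
From now on $A$ is so large that the density of $S+U$ stays in a fixed compact
subinterval of $(0,\infty)$ whenever $\|U\|_0\leq\omega$. This is possible by
\eqref{omega} and \eqref{close}.

Finally, let $f=\partial_tS-\cN(S)$. As $V_j$ is an exact solution,
$f=\partial_t(S-V_j)-(\cN(S)-\cN(V_j))$. The mean value theorem and
\eqref{close}, applied on each $I_j$, yield
\begin{equation}\label{f}
\|f\|_k\leq C_k\,\omega/A .
\end{equation}
The function $V=S+U$ solves \eqref{EK} if and only if
\begin{equation}\label{eqU}
\partial_tU=\cN(S+U)-\cN(S)-f .
\end{equation}

\section{Energy estimates}\label{secen}

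The estimate of this section gains one derivative without changing the rate of
decay. It does not use the stability of the waves.

\begin{prop}\label{gain}
Let $k\geq4$ and $M\geq1$. Let $V=S+U$ be a smooth solution on
$[t_0,T]\subset\R^+$ such that
\[
U(T)=0,\qquad\|U\|_0\leq\omega,\qquad\|U\|_{k-1}\leq M\omega
\quad\text{on }[t_0,T].
\]
Then $\|U\|_k\leq C(k,M)\,\omega$ on $[t_0,T]$.
\end{prop}

In this section constants may depend on $k$ and $M$. We write $V=(\rho,v)$ and
$U=(r,u)$. The functions $K$ and $g'$ are evaluated at $\rho$, and
$K_x=K'(\rho)\rho_x$. Set
\[
\zeta=\dx^kr,\qquad p=\dx^{k+1}r,\qquad q=\dx^ku,\qquad D=\partial_t+v\dx,
\]
and
\[
w=\sum_{j=1}^n\frac1{\cosh(\kappa(x-x_j))},\qquad\sigma=w+\omega .
\]
By \eqref{decay}, the assumptions on $U$ and the identity $D\rho=-\rho v_x$,
\begin{equation}\label{sigma}
|\rho_x|+|\rho_{xx}|+|v_x|+|D\rho|\leq C\sigma,\qquad\sigma\leq C,\qquad
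\|\zeta\|_{L^2}\leq M\omega .
\end{equation}

\begin{lemma}\label{top}
Under the assumptions of Proposition \ref{gain},
\begin{equation}\label{syst}
\left\{
\begin{array}{l}
Dp+\rho q_{xx}+(k+2)\rho_xq_x=h_1,\\
Dq-Kp_{xx}-(k+2)K_xp_x+g'p=h_2,\\
D\zeta+\rho q_x=h_3,
\end{array}\right.
\end{equation}
where $|h_i|\leq C\sigma(|p|+|q|)+\ell$ for a function $\ell$ with
$\|\ell\|_{L^2}\leq C\omega$.
\end{lemma}

\begin{proof}
The Leibniz and chain rules give
\begin{align*}
\dx^{k+2}(\rho v)={}&v\dx^{k+2}\rho+\rho\dx^{k+2}v+(k+2)\rho_x\dx^{k+1}v\\
&+\Big[\tbinom{k+2}{2}\rho_{xx}\dx^kv+(k+2)v_x\dx^{k+1}\rho\Big]+\cR_1,\\
\dx^{k+1}\Phi={}&v\dx^{k+1}v-K\dx^{k+3}\rho-(k+2)K_x\dx^{k+2}\rho
+g'\dx^{k+1}\rho\\
&+\Big[(k+1)v_x\dx^kv
+\big(\phi_1(\rho)\rho_{xx}+\phi_2(\rho)\rho_x^2\big)\dx^{k+1}\rho\Big]+\cR_2,\\
\dx^{k+1}(\rho v)={}&v\dx^{k+1}\rho+\rho\dx^{k+1}v
+\Big[(k+1)\rho_x\dx^kv\Big]+\cR_3 .
\end{align*}
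Here $\phi_1,\phi_2$ are smooth. The $\cR_i$ are sums of monomials in
$\dx^a\rho$ ($1\leq a\leq k$) and $\dx^av$ ($1\leq a\leq k-1$), with
coefficients that are smooth functions of $\rho$.

Call \emph{low} the factors $\dx^a\rho$ with $a\leq k-1$ and $\dx^av$ with
$a\leq k-2$. They are bounded, because $\|U\|_{k-1}\leq M$. Each monomial has at
most one factor that is not low. Indeed, a monomial in $\rho$ alone carries at
most $k+3<2k$ derivatives, a product $\dx^a\rho\,\dx^{a'}v$ carries at most
$k+2<2k-1$, and a product $\dx^av\,\dx^{a'}v$ carries $k+1<2k-2$.

Every term above is therefore of the form $B(V)\dx^az$, where $z$ is $\rho$ or
$v$, and $B$ is a smooth function of low factors. Let $\bar z$ be the
corresponding component of $S$. Subtracting the same term for $S$ leaves
\[
B(V)\,\dx^a(z-\bar z)+\big(B(V)-B(S)\big)\,\dx^a\bar z .
\]
The second summand has $L^2$ norm at most $C\|U\|_{k-1}\leq C\omega$, since
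$\dx^a\bar z$ is bounded. So does the first one if the term belongs to some
$\cR_i$. For the terms in square brackets, the first summand is
$O(\sigma(|p|+|q|))$ by \eqref{sigma}. The remaining terms make up the left-hand
sides of \eqref{syst}. We conclude by differentiating \eqref{eqU} and using
\eqref{f}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{gain}]
For a parameter $\lambda\geq1$ to be fixed, let
\[
m=(\rho K)^{k/2},\qquad
\theta(t,x)=\exp\Big(\lambda\int_{-\infty}^xw(t,y)\,dy\Big),
\]
\[
E_0=\int m\,(Kp^2+\rho q^2+g'\zeta^2)\,dx,\qquad E_1=\int\theta\,\zeta q\,dx .
\]
We differentiate with the rule
$\frac d{dt}\int\varphi=\int(D\varphi+v_x\varphi)$. By \eqref{sigma} and Lemma
\ref{top},
\begin{equation}\label{harmless}
\int|\zeta|\big(|\zeta|+|p|+|q|+|h_i|\big)+\int\ell\,(|p|+|q|)
\leq C\omega\|U\|_k .
\end{equation}

\medskip\noindent
\textit{Step 1: the gauged energy.} We claim that
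\begin{equation}\label{E0}
|E_0'|\leq C\int\sigma(p^2+q^2)+C\omega\|U\|_k .
\end{equation}
Let $b=m\rho K=(\rho K)^{(k+2)/2}$. By \eqref{sigma}, \eqref{syst} and
\eqref{harmless}, up to terms bounded by the right-hand side of \eqref{E0},
$\frac12E_0'$ equals
\[
\int b\,(qp_x-pq_x)_x
+(k+2)\int b\Big(\frac{K_x}Kqp_x-\frac{\rho_x}\rho pq_x\Big)
-\int m\rho g'\,(\zeta q)_x .
\]
The last integral is $O(\omega\|U\|_k)$ after an integration by parts. We also
integrate by parts in the first one and use
$b_x=\frac{k+2}2\,b\,(\frac{\rho_x}\rho+\frac{K_x}K)$. The first two terms then
add up to
\[
\frac{k+2}2\int b\Big(\frac{K_x}K-\frac{\rho_x}\rho\Big)(pq)_x
=O\Big(\int(|\rho_{xx}|+\rho_x^2)\,|pq|\Big).
\]
This proves \eqref{E0}.

\medskip\noindent
\textit{Step 2: the weighted momentum.} We have $\theta\geq1$ and
$\theta_x=\lambda w\theta$. The functions $\theta$, $\theta_t$, $\theta_x$,
$\theta_{xx}$ are bounded by a constant $C_\lambda$, because $w$ and $w_t$ are
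bounded in $L^1(\R)$ and $w$, $w_x$ are bounded. By \eqref{syst} and
\eqref{harmless},
\[
E_1'=\int\theta\big(-\rho qq_x+K\zeta p_{xx}+(k+2)K_x\zeta p_x+qh_3\big)
+O(C_\lambda\omega\|U\|_k).
\]
Since $\zeta_x=p$, integration by parts gives
\begin{align*}
-\int\theta\rho qq_x&=\frac12\int(\theta\rho)_xq^2,\\
\int\theta K\zeta p_{xx}&=\frac32\int(\theta K)_xp^2+\int(\theta K)_{xx}\zeta p,\\
\int\theta K_x\zeta p_x&=-\int\theta K_xp^2-\int(\theta K_x)_x\zeta p .
\end{align*}
The integrals containing $\zeta p$ are $O(C_\lambda\omega\|U\|_k)$. Hence, with
$C$ \emph{independent of} $\lambda$,
\begin{equation}\label{E1}
E_1'\geq\frac\lambda2\int\theta w\,(3Kp^2+\rho q^2)
-C\int\theta\sigma(p^2+q^2)-C_\lambda\omega\|U\|_k .
\end{equation}

\medskip\noindent
\textit{Step 3: conclusion.} Recall that $\sigma=w+\omega$ and $\theta\geq1$. We
fix $\lambda$ so large that the positive term in \eqref{E1} absorbs the
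contributions of $w$ to the error terms in \eqref{E0} and \eqref{E1}. Then
\[
(E_0+E_1)'\geq-C\omega\big(\|U\|_k+\|U\|_k^2\big).
\]
We have $\|U\|_k^2=\int(p^2+q^2)+\|U\|_{k-1}^2$ and
$\|\zeta\|_{L^2}\leq\|U\|_{k-1}\leq M\omega$. So if $L$ is a large enough
constant,
\[
y:=(E_0+E_1+L\omega^2)^{1/2}\geq C^{-1}(\|U\|_k+\omega)>0 .
\]
As $|(\omega^2)'|\leq C\omega^2\leq C\omega y$, we obtain
$y'\geq-C\omega(1+y)$. Integrating from $t$ to $T$, where
$y(T)=\sqrt L\,\omega(T)$, we find
\[
\log(1+y(t))\leq y(T)+C\int_t^\infty\omega(s)\,ds\leq C\omega(t).
\]
Since $\omega\leq1$, this gives $y(t)\leq C\omega(t)$.
\end{proof}

\section{Linear estimates}\label{seclin}

\subsection{A single traveling wave}

In this subsection $V=(\rho,v)$ is one of the profiles $V^{c_j}$, $c$ is its
speed, and $K$, $g$ and their derivatives are evaluated at its density. In the
frame moving with the wave, the linearization of \eqref{EK} is
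$\partial_tW=J\dx\cL W$, where
\[
\cL=\delta^2H[V]+cJ=
\begin{pmatrix}-\dx K\dx+\mu&v-c\\v-c&\rho\end{pmatrix},\qquad
\mu=g'-K'\rho_{xx}-\tfrac12K''\rho_x^2 .
\]
The operator $\cL$ defines a bounded symmetric form on $\cH^0$. The profile
equation is $\delta H[V]+cJ(V-V_+)=\delta H[V_+]$. We differentiate it in $x$
and, for a soliton, in $c$. This gives
\begin{equation}\label{ident}
\cL V_x=0,\qquad\cL Z=Y,\qquad
\text{where }Z=\partial_cV^c,\quad Y=-J(V-V_+).
\end{equation}
Note that $J\dx Y=-V_x$, and that $\langle Z,Y\rangle=-d<0$ by \eqref{stab}.
Define
\[
Q(W)=
\begin{cases}
\langle\cL W,W\rangle&\text{for a kink},\\
\langle\cL W,W\rangle+\frac2d\langle W,Y\rangle^2&\text{for a soliton},
\end{cases}
\]
and let $\Pi$ be the $L^2$-orthogonal projection onto $\{V_x\}^\perp$.

\begin{lemma}\label{coer}
For all $W\in\cH^0$, \ $C^{-1}\|\Pi W\|_0^2\leq Q(W)\leq C\|\Pi W\|_0^2$.
\end{lemma}

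\begin{proof}
By \eqref{ident}, $\cL V_x=0$ and, for a soliton,
$\langle V_x,Y\rangle=\langle\cL V_x,Z\rangle=0$. So $Q(W)=Q(\Pi W)$, and the
upper bound follows.

For $W=(r,u)$, completing the square gives
\begin{equation}\label{square}
\langle\cL W,W\rangle=\langle\cM r,r\rangle
+\int\rho\Big(u+\frac{v-c}\rho r\Big)^2,\qquad
\cM=-\dx K\dx+\mu-\frac{(v-c)^2}\rho .
\end{equation}
Also, $\cL W=0$ if and only if $\cM r=0$ and $u=-(v-c)r/\rho$. In particular
$\cM\rho_x=0$. The potential of $\cM$ has positive limits at $\pm\infty$ (Lemma
\ref{profile}), so $0$ lies below the essential spectrum. By Sturm's oscillation
theorem \cite[Chapter 14]{Weid}, $0$ is a simple eigenvalue, and the number of
negative eigenvalues equals the number of zeros of $\rho_x$. These zeros are
simple, so there are none for a kink and there is one for a soliton. In both
cases $\ker\cL=\R V_x$. For a kink, $Q\geq0$.

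For a soliton, write $W=W_0-d^{-1}\langle W,Y\rangle Z$. Then
$\langle W_0,\cL Z\rangle=\langle W_0,Y\rangle=0$ and
\[
Q(W)=\langle\cL W_0,W_0\rangle+d^{-1}\langle W,Y\rangle^2 .
\]
If $\langle\cL W_0,W_0\rangle$ were negative, $\cL$ would be negative definite on
the plane spanned by $W_0$ and $Z$. By \eqref{square}, $\cM$ would be negative
definite on a plane too, which is impossible. Hence $Q\geq0$, and $Q(W)=0$
forces $\langle W,Y\rangle=0$.

In both cases a zero $W$ of $Q$ is a minimum of $Q$. It therefore satisfies
$\cL W=0$, that is, $W\in\R V_x$.

Finally, the potential of $\cM$ is the sum of a function with positive infimum
and a compactly supported function. By \eqref{square}, $Q=Q_0+Q_1$, where
$Q_0(W)$ is equivalent to $\|W\|_0^2$ and $Q_1$ is sequentially weakly continuous
on $\cH^0$. Suppose the lower bound fails. Then there are $W_i\perp V_x$ with
$Q_0(W_i)=1$ and $Q(W_i)\to0$. A weak limit $W$ of a subsequence satisfies
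$W\perp V_x$, $Q_1(W)=-1$ and $Q(W)\leq0$. It is thus a nonzero multiple of
$V_x$ that is orthogonal to $V_x$, a contradiction.
\end{proof}

Let $L_j=\cN'(V_j)$ be the linearization of $\cN$ at $V_j$.

\begin{prop}\label{one}
Let $W$ be $C^1$ on $[t_0,T]$ with values in every $\cH^k$. If
$\partial_tW=L_jW+F$ and $W(T)=0$, then
\[
\|W(t)\|_0\leq C\int_t^T(1+s-t)\,\|F(s)\|_0\,ds .
\]
\end{prop}

\begin{proof}
After translating by $x_j(t)$, the equation is $\partial_tW=J\dx\cL W+F$. The
operator $J\dx$ is skew-symmetric. Hence $\langle J\dx\cL W,\cL W\rangle=0$ and,
for a soliton, $\langle J\dx\cL W,Y\rangle=\langle\cL W,V_x\rangle=0$. Denoting
by $Q(\cdot,\cdot)$ the bilinear form of $Q\geq0$, we get
\[
\Big|\frac d{dt}Q(W)\Big|=2|Q(W,F)|\leq C\,Q(W)^{1/2}\|F\|_0 .
\]
By Lemma \ref{coer}, $\|\Pi W(t)\|_0\leq C\int_t^T\|F\|_0\,ds$. For the remaining
component we use $\cL W=\cL\Pi W$:
\[
\Big|\frac d{dt}\langle W,V_x\rangle\Big|
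=\big|-\langle\Pi W,\cL JV_{xx}\rangle+\langle F,V_x\rangle\big|
\leq C\big(\|\Pi W\|_0+\|F\|_0\big).
\]
One more integration in time ends the proof.
\end{proof}

\subsection{Several traveling waves}

\begin{prop}\label{small}
Let $V=S+U$ be a smooth solution on $[t_0,T]\subset\R^+$ with $U(T)=0$ and
$\|U\|_3\leq\omega$ on $[t_0,T]$. Then $\|U\|_0\leq C\omega/A$ on $[t_0,T]$.
\end{prop}

\begin{proof}
By \eqref{eqU}, $\partial_t(\chi_jU)=L_j(\chi_jU)+F_j$, where
\[
F_j=(\partial_t\chi_j)U+[\chi_j,L_j]U-\chi_jf
+\chi_j\int_0^1\big(\cN'(S+sU)-\cN'(V_j)\big)U\,ds .
\]
The commutator is a differential operator of order at most two, and each of its
coefficients contains a derivative of $\chi_j$. By \eqref{chi} and \eqref{f},
the first three terms have $\cH^0$ norm at most
$C(\|U\|_3+\omega)/A\leq C\omega/A$.

For the last term, observe that the two components of $\cN(V)$ and the
$x$-derivative of the first one are smooth functions of $\dx^a\rho$ ($a\leq3$)
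and $\dx^av$ ($a\leq2$). The corresponding derivatives of $U$ are bounded by
$C\|U\|_3$ in $L^2$ and in $L^\infty$. Those of $S-V_j$ are bounded by
$C\omega/A$ on $I_j$, by \eqref{close}. By the mean value theorem, the last term
has $\cH^0$ norm at most
\[
C(\omega/A+\|U\|_3)\|U\|_3\leq C\omega^2\leq C\omega/A .
\]

Thus $\|F_j\|_0\leq C\omega/A$. Proposition \ref{one} and \eqref{omega} give
$\|\chi_jU\|_0\leq C\omega/A$, and we sum over $j$.
\end{proof}

\section{Proof of the main result}\label{secproof}

\textit{Step 1: uniform bounds.} For $T>0$, let $V^T=S+U^T$ be the maximal
smooth solution with $U^T(T)=0$, given by Theorem \ref{cauchy}. Let $t_0$ be the
infimum of the $t\in[0,T]$ such that $V^T$ exists on $[t,T]$ and satisfies
$\|U^T\|_3\leq\omega$ there. By continuity, $t_0<T$. By the continuation
criterion, $V^T$ is defined in a neighborhood of $t_0$, and the bound holds on
$[t_0,T]$.

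We apply Proposition \ref{gain} with $k=4$ and $M=1$, Proposition \ref{small},
and \eqref{interp}. On $[t_0,T]$ they give
\[
\|U^T\|_3\leq C(\omega/A)^{1/4}\omega^{3/4}=CA^{-1/4}\omega\leq\omega/2,
\]
provided $A\geq A_0$, where $A_0$ is now fixed. If $t_0$ were positive, this
would contradict its definition. So $t_0=0$.

Next we apply Proposition \ref{gain} successively for $k=4,5,\dots$, which
requires no further condition on $A$. Using \eqref{eqU} and \eqref{f} for the
time derivative, we obtain
\begin{equation}\label{unif}
\|U^T(t)\|_k+\|\partial_tU^T(t)\|_k\leq C_k\,\omega(t),\qquad
0\leq t\leq T,\quad k\in\N,
\end{equation}
with $C_k$ independent of $T$.

\medskip\noindent
\textit{Step 2: passage to the limit.} By \eqref{unif}, the Arzel\`a-Ascoli
theorem and a diagonal extraction, there is a sequence $T_i\to\infty$ along
which $U^{T_i}$ and all its space derivatives converge, uniformly on compact
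subsets of $\R^+\times\R$. The limit $U$ satisfies the time-integrated form of
\eqref{eqU}, so $V=S+U$ is a classical solution of \eqref{EK} on
$\R^+\times\R$. By Fatou's lemma and \eqref{unif},
\[
\|U(t)\|_k\leq C_k\,\omega(t),\qquad\|U(t)-U(s)\|_k\leq C_k|t-s|
\]
for all $t,s\geq0$ and all $k\in\N$. This proves Theorem \ref{main}. \qed

\appendix
\section{Complements on traveling waves}

The following facts are classical \cite{BDDJ}. We check that they follow from
the definitions given in the introduction.

\begin{lemma}\label{profile}
Every traveling wave satisfies $g'(\rho_\pm)-(v_\pm-c)^2/\rho_\pm>0$, and
\eqref{decay} holds with a rate $\kappa$ independent of $a$. For a soliton,
$\partial_cV^c$ and its derivatives decay exponentially.
\end{lemma}

\begin{proof}
The flux $\Gamma=\rho(v-c)$ is constant, and the second equation of \eqref{EK}
integrates to
\begin{equation}\label{ode}
K\rho_{xx}+\tfrac12K'\rho_x^2=\phi(\rho),\qquad
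\phi(\rho)=g(\rho)+\frac{\Gamma^2}{2\rho^2}-\text{const},\qquad
\phi(\rho_\pm)=0 .
\end{equation}
Hence $\frac12K\rho_x^2=\int_{\rho_\pm}^\rho\phi$. The profile is not constant,
so it never takes the values $\rho_\pm$. It follows that
$\phi'(\rho_\pm)=g'(\rho_\pm)-(v_\pm-c)^2/\rho_\pm$ is nonnegative. If it
vanished, we would have $|\rho_x|\leq C|\rho-\rho_\pm|^{3/2}$, and then
$|\rho-\rho_\pm|\geq C^{-1}x^{-2}$ near $\pm\infty$. This contradicts the
exponential decay.

By \eqref{ode} and $v=c+\Gamma/\rho$, each $\dx^a(V^c-V_\pm)$ is a smooth
function of $(\rho,\rho_x)$ that vanishes at $(\rho_\pm,0)$. This gives
\eqref{decay} with a single rate.

For a soliton with fixed endstate, \eqref{ode} depends smoothly on $c$, and
$(\rho_+,0)$ is a hyperbolic saddle. The orbit crosses the axis $\{\rho_x=0\}$
transversally, because the crossing point is not an equilibrium, and the profile
is even about this point. The last assertion now follows from the stable
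manifold theorem with a parameter.
\end{proof}

\end{document}
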